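\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\numberwithin{equation}{para}

\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\DD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cA{\mathcal A}
\newcommand\chibar{\bar\chi}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\trace{trace}

\title{Volume, homology and horoballs in one-cusped hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $M$ is an orientable hyperbolic $3$-manifold of finite volume with a single cusp, that $p$ is a prime, and that $r=\dim H_1(M;\ZZ_p)$. We show that $r\ge4$ implies $\vol M>5.09$, except possibly when $p=2$, $r=4$ and cup products span $H^2(M;\ZZ_2)$. The bound rises to $7.23$ if $\pi_1(M)$ contains no genus-$2$ surface group. For all $p$ and $r$ we show that $\vol M>0.827\,(r-1)$. It follows that every orientable hyperbolic $3$-manifold $N$ of finite volume satisfies $\dim H_1(N;\ZZ_p)<1+3.78\vol N$.
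\end{abstract}

\maketitle

\section{Introduction}

Our main result is:

\begin{theorem}\label{main}
Let $M$ be a complete, orientable hyperbolic $3$-manifold of finite volume with a single cusp. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $\dim H_1(M;\ZZ_p)\ge4$ for some odd prime $p$;
\item $\dim H_1(M;\ZZ_2)\ge5$;
\item $\dim H_1(M;\ZZ_2)=4$, and the cup products of classes in $H^1(M;\ZZ_2)$ span a subspace of $H^2(M;\ZZ_2)$ of dimension at most $2$.
\end{enumerate}
Then
$$\vol M>5.09.$$
If in addition $\pi_1(M)$ contains no genus-$2$ surface group, then
$$\vol M\ge8\pi\log(4/3)>7.23.$$
\end{theorem}

Culler and Shalen \cite[Theorem 1.1]{CS} proved that $\vol M>5.06$ if $\pi_1(M)$ contains no genus-$2$ surface group and either $\dim H_1(M;\ZZ_p)\ge5$ for some $p$, or $\dim H_1(M;\ZZ_2)\ge4$ and cup products span a space of dimension at most $1$. Culler, DeBlois and Shalen \cite[Theorem 6.2]{CDS} obtained the same bound with no condition on surface groups when $\dim H_1(M;\ZZ_2)\ge6$. Theorem \ref{main} contains both results. It weakens their homological hypotheses, and it either dispenses with the condition on surface groups or uses it to replace $5.06$ by $7.23$.

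We have no reason to think that the constants are sharp. In case (c) the space $H^2(M;\ZZ_2)$ has dimension $3$, and we have not been able to treat the case in which cup products span all of it.

Theorem \ref{main} is obtained by combining the next two statements, in which $P$ denotes a maximal parabolic subgroup of $\pi_1(M)$.

\begin{proposition}\label{index}
If $M$ satisfies (a), (b) or (c), then $\langle P,g,g'\rangle$ has infinite index in $\pi_1(M)$ for all $g,g'\in\pi_1(M)$.
\end{proposition}

\begin{theorem}\label{estimate}
Let $M$ be a complete, orientable hyperbolic $3$-manifold of finite volume with a single cusp, such that $\langle P,g,g'\rangle$ has infinite index in $\pi_1(M)$ for all $g,g'\in\pi_1(M)$. Then $\vol M>5.09$. If $\pi_1(M)$ contains no genus-$2$ surface group, then $\vol M\ge8\pi\log(4/3)$.
\end{theorem}

The same method gives a bound that grows linearly with the homology and needs no topological hypothesis.

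\begin{theorem}\label{linear}
Let $M$ be a complete, orientable hyperbolic $3$-manifold of finite volume with a single cusp. For every prime $p$ we have
$$\vol M\ge c_0\big(\dim H_1(M;\ZZ_p)-1\big),\quad\text{where}\quad c_0=\pi\Big(\log\frac65+\frac15\log\frac32\Big)=0.8275\ldots$$
\end{theorem}

\begin{corollary}\label{all}
For every complete, orientable hyperbolic $3$-manifold $N$ of finite volume and every prime $p$ we have $\dim H_1(N;\ZZ_p)<1+3.78\vol N$. If $N$ is not compact then $\dim H_1(N;\ZZ_p)<2.2\vol N$.
\end{corollary}

The best earlier linear bounds known to us are those of Guzman and Shalen. Their coefficient is $168.602$ in general and slightly less in the non-compact case \cite{GS1}, and about $158$ under restrictions on surface subgroups \cite{GS2}. The sister of the figure-eight knot complement has volume $2.029\ldots$ and first homology $\ZZ\oplus\ZZ_5$. So the constant $c_0$ is within a factor of $2.5$ of the best possible one.

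The proofs in \cite{CS} pass through Dehn filling and the $\log(2k-1)$ Theorem. We work instead with the cusp itself, expanding it beyond its maximal embedded size. The central step is Proposition \ref{GB}. It applies the Gauss--Bonnet theorem to the boundary of the expanded cusp, and bounds the rate at which the Ford domain narrows by an $L^2$-Betti number of the nerve of the expanded horoballs. It is valid in every covering space with finitely generated fundamental group to which the cusp lifts. Theorem \ref{estimate} comes from applying it in a covering of infinite volume, and Theorem \ref{linear} from applying it in $M$.

Several ingredients are borrowed. Listing the orthogeodesics of a cusp by length, and weighing them against triples of horoballs, goes back to Cao and Meyerhoff \cite{CM} and to Gabai, Meyerhoff and Milley \cite{GMM}. Our proof of Proposition \ref{index} adapts the count of cusps in cyclic coverings made by Agol, Culler and Shalen \cite[Section 6]{ACS}. That paper and \cite{Agol} bound the volume of a maximal cusp below by $\pi$ when a suitable subgroup has infinite index, and Proposition \ref{GB} may be read as a generalization of this bound. Proposition \ref{tail} plays the part that B\"or\"oczky's density bound \cite{Bor} plays in \cite{CS}. The filtration used in Section \ref{band section} is an analogue of the Delaunay--\v Cech filtration of Bauer and Edelsbrunner \cite{BE}.

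Section \ref{convention section} fixes notation, and Proposition \ref{index} is proved in Section \ref{index section}. Section \ref{triple section} contains two lemmas on triples of horoballs. The volume inequalities are established in Section \ref{volume section}, and Theorem \ref{estimate} is deduced from them in Section \ref{estimate section}. Section \ref{band section} supplies the topology needed for Theorem \ref{linear}, which is proved in Section \ref{linear section}. Corollary \ref{all} is proved in Section \ref{cusp section}.

\section{Conventions}\label{convention section}

\begin{para}
Until Section \ref{cusp section}, $M=\HH^3/\Gamma$ is orientable, of finite volume, and has one cusp. We use the upper half-space model, normalized so that the closed horoball $B_\infty$ of points of height at least $1$ projects to the maximal cusp neighborhood. Its stabilizer is $P$. A \emph{horoball} will mean a $\Gamma$-translate of $B_\infty$. For $G\le\Gamma$ we write $M_G=\HH^3/G$.

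For a horoball $B$, let $h_B$ be the exponential of the signed distance to $\partial B$, taken negative inside $B$. Set $B(y)=\{h_B^2\le y\}$. Thus $B_\infty(y)$ consists of the points of height at least $y^{-1/2}$.
\end{para}

\begin{para}\label{edges}
An \emph{edge} is a pair $e=\{B,B'\}$ of distinct horoballs. We identify it with the geodesic joining their centers. Its \emph{size} is $|e|=\exp\dist(B,B')\ge1$. The sets $B(y)$ and $B'(y)$ meet if and only if $|e|\le y$. Three distinct horoballs form a \emph{triangle at level $y$} if the three sets $B(y)$ have a common point. For each $y$ there are finitely many $\Gamma$-orbits of edges of size at most $y$, and of triangles at level $y$. No non-trivial element of $\Gamma$ preserves an edge or a triangle.

We list the orbits of edges as $e_1,e_2,\ldots$ in order of non-decreasing size, and choose $g_i\in\Gamma$ with $\{B_\infty,g_iB_\infty\}\in e_i$. Then $|e_1|=1$, and we set
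$$a=|e_2|.$$

Suppose that $P\le G\le\Gamma$. An edge \emph{belongs to $G$} if its two horoballs lie in the same translate of the set $G\cdot B_\infty$. Thus $e_i$ belongs to $G$ if and only if $g_i\in G$. If two edges of a triple of horoballs belong to $G$, so does the third. The $\Gamma$-orbits of edges belonging to $G$ correspond bijectively to the $G$-orbits of edges with ends in $G\cdot B_\infty$, and we use the same names for both.
\end{para}

\begin{para}\label{labels}
Given a prime $p$, let $V$ be the quotient of $H_1(M;\ZZ_p)$ by the image of $P$, and let $\varphi:\Gamma\to V$ be the natural map. By Poincar\'e--Lefschetz duality, the cusps of an orientable $k$-cusped manifold carry a $k$-dimensional subspace of its first homology over $\ZZ_p$. Hence
$$n:=\dim V=\dim H_1(M;\ZZ_p)-1.$$
The \emph{color} of the horoball $\gamma B_\infty$ is $\varphi(\gamma)$. The \emph{label} of an oriented edge is the difference of the colors of its ends. It depends only on the orbit of the oriented edge.
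\end{para}

\begin{para}\label{skew}
We need two published facts about $L^2$-Betti numbers. First, $\Gamma$ is torsion-free and satisfies the Atiyah conjecture. So $\ZZ\Gamma$ embeds in a division ring $\DD$, and the $L^2$-Betti numbers of a $\Gamma$-covering of a finite complex are the dimensions of its homology, or cohomology, with coefficients in $\DD$; see \cite[Section 3]{FL}. Second, a compact, orientable, irreducible $3$-manifold $C$ with non-empty boundary and infinite fundamental group has first $L^2$-Betti number $-\chi(C)$, and its other $L^2$-Betti numbers vanish \cite[Theorem 0.1]{LL}.

For a non-trivial finitely generated subgroup $G\le\Gamma$, let $\chibar(G)=-\chi(C)$, where $C$ is an irreducible compact core of $M_G$. The two facts give
\begin{equation}\label{L2}
\dim H^1(G;\DD)=\chibar(G),\qquad H^i(G;\DD)=0\quad(i\ne1).
\end{equation}
If $G$ is non-abelian and $\partial C$ consists of tori, then $M_G$ has finite volume. Hence $\chibar(G)\ge1$ whenever $G$ is non-abelian and of infinite index.

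Since $H^*(P;\DD)=0$, for $G\ge P$ we may identify $H^1(G;\DD)$ with the space of crossed homomorphisms $G\to\DD$ that vanish on $P$. In particular $\chibar(\langle P,g\rangle)\le1$ for every $g$.
\end{para}

\section{Cup products and subgroups of infinite index}\label{index section}

\begin{proof}[Proof of Proposition \ref{index}]
Let $p$ be the prime in the hypothesis, so that $n\ge3$. Suppose that $G=\langle P,g,g'\rangle$ has finite index. Set $j=\dim\varphi(G)\le2$ and $K=\varphi^{-1}(\varphi(G))$. Then $K$ is normal of index $p^{n-j}$ and contains $P$, so $M_K$ has $p^{n-j}$ cusps. The number $k$ of cusps of $M_G$ is therefore at least $p^{n-j}$.

The cusps of $M_G$ carry a $k$-dimensional subspace of $H_1(G;\ZZ_p)$, and $\varphi$ annihilates it. As $G$ has four generators,
$$4\ge\dim H_1(G;\ZZ_p)\ge k+j\ge p^{n-j}+j.$$
This forces $p=2$, $n=3$ and $j=k=2$. So we are in case (c), and $K$ has index $2$.

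The map $H_1(G;\ZZ_2)\to H_1(K;\ZZ_2)$ is surjective. Otherwise $G$ would lie in a subgroup $K'$ of index $2$ in $K$. The cusp of $M_K$ corresponding to $P$ would then have two preimages in $M_{K'}$, and we would have $k\ge3$. Thus $\dim H^1(K;\ZZ_2)\le4$.

On the other hand, let $\alpha\in H^1(M;\ZZ_2)$ be the class of the double covering $M_K\to M$. The Gysin sequence, with $\ZZ_2$ coefficients, is
$$0\to\langle\alpha\rangle\to H^1(M)\to H^1(M_K)\to H^1(M)\xrightarrow{\ \cup\alpha\ }H^2(M).$$
By (c) the last map has rank at most $2$. Hence $\dim H^1(M_K)\ge3+2=5$, a contradiction.
\end{proof}

\section{Triples of horoballs}\label{triple section}

\begin{para}
For positive numbers $x_1,x_2,x_3$, none of which exceeds the sum of the other two, set
$$\sigma(x_1,x_2,x_3)=\frac{2x_1x_2+2x_2x_3+2x_3x_1-x_1^2-x_2^2-x_3^2}{4x_1x_2x_3}.$$
The Euclidean triangle with sides $\sqrt{x_i}$ has no obtuse angle, and by Heron's formula its circumcircle has diameter $\sigma^{-1/2}$. In particular,
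\begin{equation}\label{isosceles}
\sigma(x,x,z)=\frac1x-\frac z{4x^2}\qquad(z\le2x).
\end{equation}
\end{para}

\begin{lemma}\label{triangle}
Let $x_1,x_2,x_3$ be as above. If the edges of a triangle at level $y$ have sizes at least $x_1,x_2,x_3$, then $1/y\le\sigma(x_1,x_2,x_3)$.
\end{lemma}

\begin{proof}
If the centers of $B$ and $B'$ subtend an angle $\theta$ at a point $x\in\HH^3$, the size of $\{B,B'\}$ is $h_B(x)h_{B'}(x)\sin^2(\theta/2)$. Take $x$ common to the three sets $B(y)$, and mark the directions from $x$ to the three centers on a Euclidean sphere of diameter $\sqrt y$. The marked points span a Euclidean triangle with sides at least $\sqrt{x_i}$ and circumdiameter at most $\sqrt y$. Its angles $\alpha_i$ therefore satisfy $\sqrt y\sin\alpha_i\ge\sqrt{x_i}$.

The angles $\alpha_i'\le\pi/2$ of the triangle with sides $\sqrt{x_i}$ satisfy $\sigma^{-1/2}\sin\alpha_i'=\sqrt{x_i}$. If $y<1/\sigma$, then $\alpha_i>\alpha_i'$ for all $i$, which is impossible.
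\end{proof}

The next lemma is known (see \cite{CM,GMM}). We include a short proof.

\begin{lemma}\label{nnn}
The three edges of a triple of horoballs never lie in a single $\Gamma$-orbit.
\end{lemma}

\begin{proof}
Suppose that they do, and orient the orbit. One of the three horoballs has an incoming and an outgoing edge, so the triple has the form $B,\gamma B,\gamma^2B$ with $\gamma\in\Gamma$. Lift elements of $\Gamma$ to $SL_2(\CC)$, and let $\kappa\in\CC^2$ represent the center of $B$. The stabilizer of $B$ fixes $\kappa$ up to sign. So, up to sign, the non-zero number $\det(\gamma_1\kappa,\gamma_2\kappa)$ depends only on the orbit of the edge $\{\gamma_1B,\gamma_2B\}$. Since $\det(\kappa,\gamma^2\kappa)=(\trace\gamma)\det(\kappa,\gamma\kappa)$, we get $\trace\gamma=\pm1$. Then $\gamma$ has order $3$, a contradiction.
\end{proof}

\section{Volume and cocycles}\label{volume section}

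In this section $G$ is a finitely generated group with $P\le G\le\Gamma$.

\begin{para}
Let $K_G(y)$ be the $2$-complex formed by the horoballs in $G\cdot B_\infty$, the edges of size at most $y$ between them, and the triangles at level $y$ among them. A \emph{cocycle} on a $G$-invariant complex is a function $\omega$ from its oriented edges to $\DD$ that changes sign with the orientation, satisfies $\omega(ge)=g\,\omega(e)$ for $g\in G$, and sums to zero around every $2$-cell. Cocycles form a right $\DD$-vector space. We denote by $d_G(y)$ the dimension of the space of cocycles on $K_G(y)$.

An orbit of edges of $K_G(y)$ is \emph{free at level $y$} if its edges lie in no triangle of $K_G(y)$.
\end{para}

\begin{lemma}\label{free}
Suppose that $G$ has infinite index, that $g_1\in G$, and that $y\ge1$.
\begin{enumerate}[(1)]
\item If $m\ge0$ orbits other than $e_1$ are free at level $y$, then $d_G(y)\ge m+1$.
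\item If $K_G(y)$ is connected, then $d_G(y)\ge\chibar(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the $m$ free orbits. This lowers the dimension of the space of cocycles by exactly $m$. Let $H$ be the stabilizer of the component of the remaining complex that contains $B_\infty$. It is finitely generated and contains $P$ and $g_1$, so $\chibar(H)\ge1$.

A crossed homomorphism $f:H\to\DD$ vanishing on $P$ defines a cocycle on this component by $\omega(hB_\infty,h'B_\infty)=f(h')-f(h)$. It extends to the other components by equivariance. Since the component is connected, $\omega=0$ implies $f=0$. By \ref{skew} we obtain $d_G(y)\ge m+\chibar(H)$, which gives both assertions.
\end{proof}

\begin{para}\label{u}
Let $B\ne B_\infty$ be a horoball with center $z_B\in\CC$, and let $x_B$ be the size of $\{B_\infty,B\}$. The points equidistant from $B$ and $B_\infty$ form the hemisphere of radius $x_B^{-1/2}$ about $z_B$. So the interior of $B(y)$ meets the horosphere $\partial B_\infty(y)$ over the disk
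$$|z-z_B|^2<\frac1{x_B}-\frac1y.$$
Let $\Omega_G(y)\subset\CC/P$ be the complement of these disks, for $B\in G\cdot B_\infty$. Let $2\pi u_G(y)$ be its Euclidean area. The function $u_G$ is continuous, non-increasing, and constant on $(0,1]$. We write $u=u_\Gamma$.

The set $\Omega_\Gamma(y)$ is the cross-section of the Ford domain at height $t=y^{-1/2}$. Integrating its area against $dt/t^3$ gives
\begin{equation}\label{volume}
\vol M=\pi\int_0^\infty u(y)\,dy.
\end{equation}
If every edge of size less than $c$ belongs to $G$, then $u=u_G$ on $(0,c]$.
\end{para}

\begin{proposition}\label{GB}
For all $y>1$ outside a discrete set,
$$-u_G'(y)\ge\frac{d_G(y)}{y^2}.$$
\end{proposition}

\begin{proof}
Divide $\HH^3$ into convex polyhedra according to which horoball of $G\cdot B_\infty$ is nearest. The function $\min h_B^2$ is strictly convex on each closed cell of this decomposition. We exclude its minimum values on the cells of dimension at most $2$, and the values of $y$ at which $K_G(y)$ changes. These form a discrete set.

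For any other $y$, the image $W\subset M_G$ of $\bigcup_{B\in G\cdot B_\infty}B(y)$ is a connected submanifold, compact apart from one cusp. Its boundary $S$ is a closed surface, obtained from a rescaled copy of $\Omega_G(y)$ by gluing the boundary arcs in pairs. Let $\Theta$ be the sum of the angles that these circular arcs subtend at their centers. The squared radius of every disk has derivative $1/y^2$, so
$$-u_G'(y)=\frac\Theta{4\pi y^2}.$$
We must show that $\Theta\ge4\pi d_G(y)$.

At a vertex $v$ of $S$ three or more horospheres meet, and the complement of $W$ has a convex tangent cone. Hence the angles of $S$ at $v$ add up to $2\pi-\kappa_v$ with $\kappa_v\ge0$. The pieces of $S$ are flat, and their boundary arcs have total geodesic curvature $-\Theta$. The Gauss--Bonnet theorem gives
$$\Theta=-2\pi\chi(S)+\sum_v\kappa_v.$$

Let $q$ be the number of components $Q$ of $\overline{M_G-W}$ that are compact and lift to $\HH^3$. Consider a lift of such a $Q$. A boundary point that is not a vertex lies on one or two horospheres. A short geodesic segment through it, tangent to these horospheres, stays in $Q$. Thus all extreme points of the convex hull of $Q$ are vertices of $S$, and the hull is a compact convex polyhedron. The angle defects of this polyhedron add up to $4\pi$ plus its surface area. At each of its vertices $v$, its tangent cone contains that of $Q$, so its defect is at most $\kappa_v$. Therefore the vertices on $\partial Q$ contribute at least $4\pi$, and
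\begin{equation}\label{theta}
\Theta\ge4\pi\big(q-\tfrac12\chi(S)\big).
\end{equation}

We have $H^0(W;\DD)=H^3(W;\DD)=0$ and $\chi(W)=\chi(S)/2$. Hence
$$\dim H^1(W;\DD)=\dim H^2(W;\DD)-\tfrac12\chi(S).$$
By \eqref{L2} we have $H^2(M_G;\DD)=0$, so $H^2(W;\DD)$ injects into $\bigoplus_QH^3(Q,\partial Q;\DD)$, where $Q$ now runs over all components of $\overline{M_G-W}$. A non-compact $Q$ contributes $0$. A compact $Q$ contributes $H_0(Q;\DD)$, which is $\DD$ if $Q$ lifts to $\HH^3$ and is $0$ otherwise. Thus
\begin{equation}\label{h1}
\dim H^1(W;\DD)\le q-\tfrac12\chi(S).
\end{equation}

Finally, a cocycle on $K_G(y)$ is an equivariant \v Cech cocycle for the cover of the preimage of $\operatorname{int}W$ by the interiors of the $B(y)$. So it defines a class in $H^1(W;\DD)$. If this class is zero, the cocycle is the coboundary of an equivariant function $G\cdot B_\infty\to\DD$. Such a function vanishes, because $P$ fixes no non-zero element of $\DD$. Hence $d_G(y)\le\dim H^1(W;\DD)$, and the result follows from \eqref{theta} and \eqref{h1}.
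\end{proof}

Since $u_G$ is monotone and non-negative, Proposition \ref{GB} gives
\begin{equation}\label{lower}
u_G(y)\ge\int_{\max(y,1)}^\infty\frac{d_G(\eta)}{\eta^2}\,d\eta.
\end{equation}
We insert this in \eqref{volume} and reverse the order of integration, obtaining:

\begin{corollary}\label{cutoff}
If $1\le c\le\infty$ and every edge of size less than $c$ belongs to $G$, then
$$\frac{\vol M}\pi\ge\int_1^\infty d_G(y)\,\frac{\min(y,c)}{y^2}\,dy.$$
In particular $\vol M\ge\pi\int_1^\infty d_\Gamma(y)\,dy/y$.\qed
\end{corollary}

Corollary \ref{cutoff} discards the part of the Ford domain below height $c^{-1/2}$. For $c=a$ some of it can be recovered. When $a<2$, set
$$\delta=\Big(1-\frac a2\Big)^2,\qquad\rho=\frac{-\log(1-\delta)}\delta=1+\frac\delta2+\frac{\delta^2}3+\cdots.$$

\begin{proposition}\label{tail}
Suppose that $a<2$, that $G$ has infinite index, and that $g_1\in G$. Then
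$$\frac{\vol M}\pi\ge\log a+\rho\,I,\qquad\text{where}\quad I=a\int_a^\infty\frac{d_G(y)}{y^2}\,dy.$$
\end{proposition}

\begin{proof}
We have $u=u_G$ on $(0,a]$, and $d_G\ge1$ on $[1,\infty)$ by Lemma \ref{free}. Hence Proposition \ref{GB} gives
$$\int_0^au\,dy\ge a\,u(a)+\log a,$$
and \eqref{lower} gives $a\,u(a)\ge I$. It remains to prove that $\int_a^\infty u\,dy\ge(\rho-1)\,a\,u(a)$.

For $z\in\CC$ set $s(z)=\max_B(1/x_B-|z-z_B|^2)>0$, the maximum being over all horoballs $B\ne B_\infty$. Then $\Omega_\Gamma(y)=\{s\le1/y\}$, and
$$2\pi\int_a^\infty u\,dy=\int_{\Omega_\Gamma(a)}\Big(\frac1s-a\Big)\,d(\text{area}).$$
So it suffices to show that the mean of $1/s$ over $\Omega_\Gamma(a)$ is at least $\rho a$.

The plane is divided into convex polygons, on each of which one horoball $B$ attains the maximum. At a boundary point $z$ of such a polygon two horoballs attain it, and with $B_\infty$ they form a triangle at level $1/s(z)$. By Lemma \ref{nnn} this triangle has an edge of size at least $a$. Lemma \ref{triangle} gives $s(z)\le\sigma(1,1,a)=1-a/4$.

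On the polygon of $B$, use polar coordinates about $z_B$. The area element is $\frac12\,ds\,d\theta$. On each ray that meets the polygon, the points of the polygon that lie in $\Omega_\Gamma(a)$ correspond to an interval $s_0\le s\le s_1$ with $s_0\le1-a/4$ and $s_1\le1/a$. The mean of $1/s$ over this interval is at least its mean over $[1-a/4,1/a]$. Since $a(1-a/4)=1-\delta$, the latter mean is $\rho a$.
\end{proof}

\section{The main estimate}\label{estimate section}

\begin{para}
Write $a=1+t$. For $a<2$ we have $\delta=\frac14-\frac t2+\frac{t^2}4$. As a function of $\delta$, the quantity $\rho$ is convex. At $\delta=1/4$ it has value $4\log(4/3)=1.15072\ldots$ and derivative $0.73042\ldots$. Hence
\begin{equation}\label{rho}
\rho\ge4\log(4/3)-0.3653\,t+0.1826\,t^2.
\end{equation}
\end{para}

\begin{lemma}\label{numerical}
Set $f(t)=1.414-0.44\,t+0.1\,t^2$. For $0\le t\le0.9$ we have $\log a+\rho f(t)>1.621$.
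\end{lemma}

\begin{proof}
Use \eqref{rho} and the inequality $\log(1+t)\ge t-t^2/2+t^3/3-t^4/4$. Multiplying out gives
$$\log a+\rho f(t)\ge1.627-0.023\,t+0.033\,t^2+t^3(0.216-0.232\,t).$$
The last term is non-negative for $t\le0.9$. The quadratic before it is at least $1.627-0.023^2/0.132>1.622$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
For the first assertion it is enough to show that $\vol M>1.621\pi$. Applying Corollary \ref{cutoff} and Lemma \ref{free} with $G=\langle P,g_1\rangle$ and $c=a$, we get $\vol M\ge\pi(1+\log a)$. This suffices if $a\ge1.9$, so we assume that $t<0.9$. By Proposition \ref{tail} and Lemma \ref{numerical}, it will then suffice to find a subgroup $G$ of infinite index, containing $P$ and $g_1$, for which $I\ge f(t)$.

\medskip
\noindent{\bf Case I: no triple of horoballs has all its edges in $e_1\cup e_2$.}

Take $G=\langle P,g_1,g_2\rangle$. Let $e$ be an orbit of least size among those that belong to $G$ and differ from $e_1$ and $e_2$. Set $b=\min(2,|e|)$, so that $a\le b\le2$.

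Every triangle of $K_G(y)$ has an edge outside $e_1\cup e_2$, and that edge has size at least $b$. By Lemma \ref{triangle}, $e_2$ is free when $\sigma(1,a,b)<1/y\le1/a$, and $e$ is free when $1-b/4<1/y\le1/b$. (The second range is empty if $b=2$.) Lemma \ref{free} gives
\begin{align*}
I&\ge1+a\Big(\frac1a-\sigma(1,a,b)\Big)+a\Big(\frac1b-1+\frac b4\Big)\\
&=\frac{3-3a}2+\frac{(1+a)^2}{4b}+\frac{(1+a)b}4\ \ge\ \frac{3-3a+(1+a)^{3/2}}2.
\end{align*}
By Taylor's theorem, the last expression is at least $1.4142-0.4394\,t+0.108\,t^2$. Thus $I\ge f(t)$.

\medskip
\noindent{\bf Case II: some triple of horoballs has all its edges in $e_1\cup e_2$.}

By Lemma \ref{nnn}, two of these edges lie in one orbit $e_i$ and the third lies in the other. So by \ref{edges}, the group $H=\langle P,g_1,g_2\rangle$ equals $\langle P,g_i\rangle$. Let $e_k$ be the first orbit not belonging to $H$. Set $b=|e_k|\ge a$ and $G=\langle P,g_i,g_k\rangle$. Then $G$ has infinite index, and every edge of size less than $b$ belongs to it.

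A triangle with an edge in $e_k$ has a second edge that does not belong to $H$, and so has two edges of size at least $b$. By Lemma \ref{triangle} and \eqref{isosceles}, $e_k$ is free when $1/b-1/(4b^2)<1/y\le1/b$, and $e_2$ is free when $1-a/4<1/y\le1/a$. We distinguish two sub-cases.

\medskip
\noindent{\bf Case II(A): $b\le1.2+0.6\,t$.}

Here
$$\frac a{4b^2}\ge\frac1{5.76}\Big(1-\frac{t^2}{(2+t)^2}\Big)\ge0.1736-0.0435\,t^2.$$
Lemma \ref{free} gives
$$I\ge1+\delta+\frac a{4b^2}\ge1.4236-0.5\,t+0.2065\,t^2.$$
This exceeds $f(t)$ by $0.0096-0.06\,t+0.1065\,t^2$, a quadratic with negative discriminant. Thus $I\ge f(t)$.

\medskip
\noindent{\bf Case II(B): $b>1.2+0.6\,t$.}

In this sub-case we apply Corollary \ref{cutoff} directly, with $c=b$. On the range where $e_2$ is free we have $\min(y,b)\ge a$, so
$$\frac{\vol M}\pi\ge1+\log b+\frac1{4b}+\delta.$$
The right side increases with $b$. At $b=1.2(1+t/2)$ we have $\log b\ge0.1823+t/2-t^2/8$ and $1/(4b)\ge0.2083(1-t/2+t^2/6)$. Therefore
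$$\frac{\vol M}\pi\ge1.6406-0.1042\,t+0.159\,t^2>1.623.$$
This completes the proof of the first assertion.

\medskip
Now suppose that $\Gamma$ contains no genus-$2$ surface group. Set $G_j=\langle P,g_1,\ldots,g_j\rangle$, and let $k$ be the least index for which $G_k$ has finite index or $\chibar(G_k)\ge2$. By \ref{skew} we have $k\ge2$ and $\chibar(G_{k-1})=1$.

The compact core of $M_{G_{k-1}}$ thus has one boundary component of genus $2$, and its other boundary components are tori. The component of genus $2$ must be compressible. Cutting along a compressing disk leaves one or two pieces bounded by tori. Their groups have infinite index in $\Gamma$, and so are abelian. Hence $G_{k-1}$ is a free product of two abelian groups. As $P$ is a maximal abelian subgroup of rank $2$, we may take one factor to be $P$. The other factor is cyclic or lies in a conjugate of $P$. In either case $G_{k-1}\le\langle P,\gamma\rangle$ for some $\gamma\in\Gamma$.

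It follows that $G=G_k$ lies in $\langle P,\gamma,g_k\rangle$ and has infinite index. Hence $\chibar(G)\ge2$. Set $b=|e_k|\ge a$. Lemma \ref{free} gives $d_G\ge1$ on $[1,\infty)$ and $d_G\ge2$ on $[b,\infty)$. By Corollary \ref{cutoff},
$$\vol M\ge\pi(2+\log b).$$
Since $8\log(4/3)=2.3014\ldots<2+\log1.4$, we may assume that $a<1.4$.

Set $a'=(1-a/4)^{-1}$. The orbit $e_2$ is free for $a\le y<a'$, so $d_G\ge2$ on $[a,a')$ as well. If $b>a'$, Corollary \ref{cutoff} gives
$$\frac{\vol M}\pi\ge2+\log b+\log\frac{a'}a\ge2-\log\Big(a\Big(1-\frac a4\Big)^2\Big)\ge2+\log\frac{27}{16}>2.5.$$
If $b\le a'$, then $d_G\ge2$ on $[a,\infty)$, so that $I\ge2$. Proposition \ref{tail} and \eqref{rho} give
$$\frac{\vol M}\pi\ge\log(1+t)+8\log(4/3)-0.7306\,t\ge8\log(4/3),$$
because $\log(1+t)\ge0.8\,t$ for $0\le t\le0.4$.
\end{proof}

\section{Delaunay polygons and bands}\label{band section}

\begin{para}
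The \emph{Ford decomposition} divides $\HH^3$ into convex polyhedra according to which horoball is nearest. Dual to it is the Delaunay decomposition of Epstein and Penner \cite{EP}. Its cells are convex ideal polyhedra, finite in number modulo $\Gamma$, and we regard their vertices as horoballs. We refer to its $2$-cells as \emph{polygons}.

The \emph{level} of a polygon is the least $y$ for which the sets $B(y)$ at its vertices have a common point. Let $D(y)$ consist of all the horoballs, the Delaunay edges of size at most $y$, and the polygons of level at most $y$.
\end{para}

\begin{lemma}\label{delaunay}
The ends of any edge of size at most $y$ are joined by a path in $D(y)$. The space of cocycles on $D(y)$ has dimension at most $d_\Gamma(y)$.
\end{lemma}

\begin{proof}
For $x\in\HH^3$, let $L(x)\subset D(y)$ be the finite complex made up of the horoballs $B$ with $x\in B(y)$, and the Delaunay edges and polygons that they span. We claim that $L(x)$ is connected if it is non-empty, and that the sum of a cocycle $\omega$ along a path in $L(x)$ depends only on the endpoints. We may increase $y$ slightly, and then move $x$ slightly, without changing $L(x)$. So we may assume that $x$ lies on none of the planes spanned by faces of the Ford decomposition.

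If a geodesic ray from $x$ passes through a face from the Ford polyhedron of $B$ to that of $B'$, then $x$ lies on the same side of their bisector as $B$. Hence $h_B(x)<h_{B'}(x)$. Now let $z$ be a generic interior point of the Ford polyhedron of a vertex $B$ of $L(x)$. The segment $[x,z]$ determines a Delaunay path from the horoball nearest $x$ to $B$, and by the inequality just noted this path lies in $L(x)$. This proves connectedness.

Let $F(B)$ be the sum of $\omega$ along this path. We can move $z$ to any other generic point of the same polyhedron in such a way that $[x,z]$ never meets a Ford vertex. When $[x,z]$ crosses a Ford edge, the path is pushed across the dual polygon. Every vertex of that polygon lies on the old path or the new one, so the polygon is in $L(x)$. Hence $F(B)$ is independent of $z$. If $\{B,B'\}$ is an edge of $L(x)$, take two points on a ray from $x$, just before and just after it crosses the dual face. This shows that $\omega(B,B')=F(B')-F(B)$, and the claim follows.

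The first assertion of the lemma is now clear. For the second, let $\{B,B'\}$ be any edge of size at most $y$. Choose $x\in B(y)\cap B'(y)$, and let $\hat\omega(B,B')$ be the sum of $\omega$ along a path in $L(x)$ from $B$ to $B'$. Since $L(x')\subset L(x)$ for $x'$ near $x$, this sum is a locally constant function of $x$ on the convex set $B(y)\cap B'(y)$. So it is independent of $x$. The function $\hat\omega$ is a cocycle on $K_\Gamma(y)$ that extends $\omega$, and $\omega\mapsto\hat\omega$ is linear and injective.
\end{proof}

\begin{para}\label{X}
Choose an oriented representative of each orbit of Delaunay edges and polygons. The boundary of each polygon is then a vector in the left $\DD$-vector space with basis the orbits of Delaunay edges. Go through the orbits of polygons in order of level, and retain an orbit if its boundary is not in the span of the earlier ones.

Let $X\subset M$ be the image of all the Delaunay edges and the retained polygons. Let $X(y)$ consist of its edges of size at most $y$ and its polygons of level at most $y$. For a subcomplex $Y$ of $X$, set
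$$\nu(Y)=\#\{\text{edges of }Y\}-\#\{\text{polygons of }Y\}.$$
The boundaries of the polygons of $X(y)$ are linearly independent, and span those of all the polygons of $D(y)$. So $\nu(X(y))$ is the dimension of the space of cocycles on $D(y)$, and by Lemma \ref{delaunay},
\begin{equation}\label{nu}
\nu(X(y))\le d_\Gamma(y).
\end{equation}

A \emph{band} is a cyclic sequence in which distinct polygons of $X$ alternate with distinct edges of $X$, called \emph{rungs}. Each polygon has the preceding and following rungs as two of its sides. Its other sides are required not to be rungs, and are called \emph{rails}. We allow a single polygon with two sides on the same rung. The open polygons and rungs of a band form an open annulus or M\"obius band embedded in $M$.
\end{para}

\begin{lemma}\label{bands}
Let $Y$ be a subcomplex of $X$, and let $C\subset V$ be the span of the labels of its edges. Let $A_1,\ldots,A_m$ be bands whose rails lie in $Y$, and let $v_i$ be the label of a rung of $A_i$. If $v_1,\ldots,v_m$ are linearly independent modulo $C$, then $m\le4\nu(Y)$.
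\end{lemma}

\begin{proof}
The labels of the rails lie in $C$, so every rung of $A_i$ has label $\pm v_i$ modulo $C$. Hence the bands have no rung or polygon in common with one another or with $Y$.

First consider the bands whose cores are null-homotopic in $M$. Such a band lifts to $\HH^3$, and the vertices of a lift have exactly two colors modulo $C$. Orient the lifted rungs from one color to the other. The lifted polygons can then be oriented so that the rungs cancel in the boundary of their sum. This boundary is a vector in the span of the edges of $Y$. These vectors, one for each band, together with the boundaries of the polygons of $Y$, are linearly independent by the construction of $X$. So there are at most $\nu(Y)$ bands of this kind.

We show that there are at most $3\nu(Y)$ other bands. Let $R$ be a regular neighborhood of the union of $Y$ with a small cusp neighborhood. Set $N=\overline{M-R}$ and $S=\partial R$. The manifold $R$ is connected, and is built from the cusp neighborhood with a $1$-handle for each edge of $Y$ and a $2$-handle for each polygon. Thus $\chi(S)=-2\nu(Y)$, and $H_1(M,R;\ZZ_p)=V/C$. Each of the remaining bands $A_i$ meets $N$ in a properly embedded compact annulus or M\"obius band. Its boundary curves are homotopically non-trivial in $M$, and a transverse arc represents $\pm v_i$ in $V/C$.

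No component of $S$ is a sphere. A sphere would bound a ball which is a component of $N$. The Delaunay $3$-cells meeting a lift of this ball would be finite in number, and the boundary of their sum would be a non-zero $2$-cycle made of lifts of polygons of $Y$. This contradicts the linear independence in \ref{X}.

No boundary curve of one of our bands lies on a torus component $T$ of $S$. Such a torus could not lie in a ball, so it would be parallel to the cusp or would bound a solid torus. In the first case $\pi_1(R)$ would have image $P$, which is false because $Y$ contains a rail. In the second case the solid torus would be a component of $N$. A transverse arc of the band could then be homotoped into $T$, giving $v_i\in C$.

The boundary curves are therefore disjoint essential curves on the components of $S$ of genus at least $2$. They fall into at most $3\nu(Y)$ parallelism classes. Choose disjoint annuli in $S$, one containing the curves of each class. Form a graph $\cA$ with a vertex for each class and an arc for each band, a M\"obius band giving a loop.

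Let $\cA_0$ be a component of $\cA$, and let $Z$ be the union of the corresponding annuli and bands. The image of $\pi_1(Z)$ in $\Gamma$ commensurates the infinite cyclic group generated by a boundary curve. So it is cyclic or lies in a conjugate of $P$, and its image in $V/C$ has dimension at most $1$. But each cycle in $\cA_0$ gives a loop in $Z$ whose class in $V/C$ is the corresponding signed sum of the $v_i$. As the $v_i$ are independent, $\cA_0$ has first Betti number at most $1$. Thus $\cA$ has no more arcs than vertices, and so has at most $3\nu(Y)$ arcs.
\end{proof}

\section{The linear estimate}\label{linear section}

\begin{para}
Set
$$w=\frac65\Big(\frac32\Big)^{1/5}=1.301\ldots,$$
so that $w<4/3$, $w^5=6^6/(4\cdot5^5)$ and $c_0=\pi\log w$.

Let $V(y)\subset V$ be the span of the labels of all edges of size at most $y$. By Lemma \ref{delaunay} it is spanned by the labels of the edges of $X(y)$. Call an edge of $X(y)$ \emph{young at level $y$} if its label is not in $V(y/w)$.
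\end{para}

\begin{lemma}\label{two sides}
If a polygon of $X(y)$ has a side that is young at level $y$, then it has exactly two such sides, and the vertices of a lift have exactly two colors modulo $V(y/w)$.
\end{lemma}

\begin{proof}
Two vertices of different colors modulo $V(y/w)$ span an edge of size greater than $y/w>3y/4$. If there were three colors, Lemma \ref{triangle} would give $1/y\le3w/(4y)$, which is false.

If there were more than two young sides, some four vertices would alternate in color around the polygon. Let $x_{ij}\le y$ be the sizes of the edges joining them. The Ptolemy relation for horoballs at the vertices of a planar ideal quadrilateral \cite{Penner} would give
$$y\ge\sqrt{x_{13}x_{24}}=\sqrt{x_{12}x_{34}}+\sqrt{x_{23}x_{41}}>3y/2,$$
which is absurd.
\end{proof}

\begin{para}\label{graph}
Let $\cG(y)$ be the graph with a vertex for each young edge of $X(y)$, and an arc for each polygon of $X(y)$ with two young sides. The edges in one component of $\cG(y)$ all have the same label, up to sign, modulo $V(y/w)$.

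Let $\tau(y)$ be the number of components that are trees. Delete from $X(y)$ the edges and polygons of these trees. What remains is a subcomplex $Y(y)$, and $\nu(X(y))=\tau(y)+\nu(Y(y))$. Let $C(y)$ be the span of the labels of the edges of $Y(y)$. Then $V(y/w)\subset C(y)\subset V(y)$, and $\tau(y)\ge\dim V(y)/C(y)$. By \eqref{nu},
\begin{equation}\label{split}
d_\Gamma(y)\ge\dim V(y)/C(y)+\nu(Y(y)).
\end{equation}

The spaces $C(y)$ increase with $y$. To see this, let $y<y'$, and let $e$ be an edge of $Y(y)$. If $e$ is not young at level $y'$, it lies in $Y(y')$. If it is young at level $y'$, then it is young at level $y$, and its component in $\cG(y)$ contains a cycle. All the edges of that component are still young at level $y'$, so the component is a subgraph of $\cG(y')$. Again $e$ lies in $Y(y')$.
\end{para}

\begin{proof}[Proof of Theorem \ref{linear}]
The spaces $C(y)$ form a right-continuous filtration that rises from $0$ to $V$. Each $C(y)$ is spanned by $V(y/w)$ and the labels of edges lying on cycles of $\cG(y)$. We may therefore choose a basis $v_1,\ldots,v_n$ of $V$ and numbers $\theta_1,\ldots,\theta_n$ such that $\{v_k:\theta_k\le y\}$ is a basis of $C(y)$ for every $y$, and such that for each $k$ either
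\begin{enumerate}[(i)]
\item $v_k\in V(\theta_k/w)$, or
\item $v_k$ is the label of an edge on an embedded cycle of $\cG(\theta_k)$.
\end{enumerate}
Let $y_k\ge1$ be the least $y$ for which $v_k\in V(y)$. The vectors $v_k$ with $y_k\le y<\theta_k$ lie in $V(y)$ and are independent modulo $C(y)$. Hence
\begin{equation}\label{trees}
\dim V(y)/C(y)\ge\#\{k:y_k\le y<\theta_k\}.
\end{equation}

Suppose that $k$ is of type (ii). Then $\theta_k/w<y_k\le\theta_k$, and the cycle is a band $A_k$. We bound the sizes of its rails. Consider a lift of one of its polygons. Two vertices of different colors modulo $V(\theta_k/w)$ span an edge $e$ with $|e|>\theta_k/w$, whose label is $\pm v_k$ modulo $V(\theta_k/w)$. Hence $v_k\in V(|e|)$, which means that $|e|\ge y_k$.

A rail of size $z$, together with a vertex of the other color, thus gives a triangle at level $\theta_k$ whose edges have sizes at least $y_k,y_k,z$. Here $z\le\theta_k<2y_k$. Lemma \ref{triangle} and \eqref{isosceles} give
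$$1\le z\le z_k,\qquad\text{where}\quad z_k=4y_k\Big(1-\frac{y_k}{\theta_k}\Big).$$

If $wz_k\le y<\theta_k$, the rails of $A_k$ have size at most $y/w$, and so they lie in $Y(y)$. The vectors $v_k$ with $\theta_k>y$ are independent modulo $C(y)$. Lemma \ref{bands} therefore gives
\begin{equation}\label{cycles}
\nu(Y(y))\ge\tfrac14\,\#\{k\text{ of type (ii)}:wz_k\le y<\theta_k\}.
\end{equation}

Now substitute \eqref{trees} and \eqref{cycles} in \eqref{split}, and integrate against $dy/y$ over $[1,\infty)$. An index of type (i) contributes $\log(\theta_k/y_k)\ge\log w$. For an index of type (ii), set $q=y_k/\theta_k<1$. Its contribution is at least
$$\log\frac{\theta_k}{y_k}+\frac14\log\frac{\theta_k}{wz_k}=-\frac14\log\big(4w\,q^5(1-q)\big).$$
The maximum of $q^5(1-q)$ on $[0,1]$ is $5^5/6^6=1/(4w^5)$, so this contribution is also at least $\log w$. By Corollary \ref{cutoff},
$$\vol M\ge\pi\int_1^\infty d_\Gamma(y)\,\frac{dy}y\ge\pi n\log w=c_0\big(\dim H_1(M;\ZZ_p)-1\big).\qedhere$$
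\end{proof}

\section{Removing the restriction on the number of cusps}\label{cusp section}

\begin{proof}[Proof of Corollary \ref{all}]
Write $r(\cdot)=\dim H_1(\cdot\,;\ZZ_p)$, and note that $1/c_0<1.2085$.

Suppose first that $N$ has $k\ge1$ cusps. By Thurston's Dehn filling theorem, we can fill $k-1$ of them to obtain a one-cusped hyperbolic manifold $M$ with $\vol M\le\vol N$. Each filling lowers $r$ by at most $1$, so Theorem \ref{linear} gives
$$r(N)\le r(M)+k-1\le k+1.2085\vol N.$$
Adams \cite{Adams} proved that $\vol N\ge kv_3$, where $v_3=1.0149\ldots$ is the volume of a regular ideal tetrahedron. Hence $r(N)<2.2\vol N$.

Now suppose that $N$ is closed. The manifold Vol3 has volume greater than $1$ and first homology $\ZZ_3\oplus\ZZ_6$, so it satisfies the asserted inequality. By a theorem of Gabai and Trnkova \cite{GT}, any other $N$ contains a closed geodesic that is the core of an embedded tube of radius $R=(\log3)/2$. The complement $M$ of this geodesic has a one-cusped hyperbolic structure, and $r(N)\le r(M)$. According to \cite[Proposition 10.1]{AST}, in the form given in the proof of \cite[Lemma 3.1]{ACS},
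$$\vol M\le(\coth^32R)\Big(1+\frac1{\cosh2R}\Big)\vol N=\frac{25}8\vol N.$$
Theorem \ref{linear} now gives $r(N)\le1+1.2085\cdot\frac{25}8\vol N<1+3.78\vol N$.
\end{proof}

\end{document}
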